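\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathcal D}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\dist{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Closed Aharonov--Bohm solenoids]{Strichartz estimates in Aharonov--Bohm magnetic fields:\\ closed solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strichartz estimates; Aharonov--Bohm potential; ring solenoid; Dirac equation}
\subjclass[2020]{42B37, 35Q40, 35Q41}

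\begin{abstract}
We prove global Strichartz estimates without loss for the Schr\"odinger, wave and Klein--Gordon equations in the Aharonov--Bohm field of any system of solenoids contained in a hyperplane of $\R^n$, $n\ge2$. This covers the ring solenoid in $\R^3$. The endpoints are included, and the constants do not depend on the number, the shape or the fluxes of the solenoids. For the massive Dirac equation with coplanar closed solenoids in $\R^3$ and the zigzag boundary condition, we prove global estimates and determine the exact upper bound on the space exponent. The proofs rest on a formula that expresses each function of the magnetic Hamiltonian through the same function of the elliptic and hyperbolic Laplacians.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the dispersion of a charged particle in the field of closed Aharonov--Bohm solenoids. Let $\Gamma\subset\R^n$, $n\ge2$, be a closed null set and let
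\begin{equation}\label{eq:A}
A\in C^\infty(\R^n\setminus\Gamma;\R^n),\qquad \partial_jA_k=\partial_kA_j\quad\text{on }\R^n\setminus\Gamma .
\end{equation}
We write $\nabla_A=\nabla-iA$ and denote by $H_A$ the Friedrichs extension of $(i\nabla+A)^2$ from $C_c^\infty(\R^n\setminus\Gamma)$. The equations under consideration are
\begin{equation*}
i\partial_tu=H_Au,\qquad \partial_t^2u+(H_A+m^2)u=0,\qquad i\partial_tu+\D_Au=0,
\end{equation*}
where $\D_A$ is the Dirac operator \eqref{eq:D} below. The basic example is a smooth closed curve $\Gamma\subset\R^3$ carrying the flux $2\pi\alpha$, for which
\begin{equation*}
A(X)=\frac\alpha2\oint_\Gamma\frac{dY\times(X-Y)}{|X-Y|^3}.
\end{equation*}
When $\Gamma$ is a circle, this is the thin limit of the toroidal magnet used by Tonomura et al.\ \cite{To} to confirm the effect predicted in \cite{AB}.

The existing dispersive theory deals with the two-dimensional section of infinite straight solenoids. For a single one, the operator is homogeneous and the Hankel transform gives its propagator explicitly. A ring has neither property. Moreover, a wave diffracted by a ring meets it again, along chords which may be arbitrarily short and almost tangent. Our aim is to obtain the free estimates without following these repeated diffractions, assuming only that $\Gamma$ lies in a hyperplane.

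For one solenoid in $\R^2$, decay and Strichartz estimates are due to \cite{FFFP,FZZ,GYZZ} for the Schr\"odinger, wave and Klein--Gordon equations, and $L^p$ bounds for the wave operators are proved in \cite{DGZ}. The Dirac equation was treated by Cacciafesta, D'Ancona, Yin and Zhang in \cite{CDYZ1} and, with a mass, in \cite{CDYZ2}, which is our starting point; see also \cite{CDS}. Yang and Zhang \cite{YZ} recently proved Schr\"odinger estimates for finitely many solenoids in $\R^2$, no three of them collinear, by a method related to the one for polygonal obstacles in \cite{BMW}. In $\R^3$, scattering by toroidal magnets is studied in \cite{BW}, and Dirac operators with magnetic links are constructed in \cite{PSS}. We know of no earlier Strichartz estimate for a curved solenoid.

\medskip
We now fix the notation. Points are written $X=(x,y)\in\R^{n-1}\times\R$, and $\Pi=\{y=0\}$. For $\varrho>0$ we call $(p,q)$ \emph{$\varrho$-admissible} if
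\begin{equation*}
2\le p\le\infty,\qquad 2\le q<\infty,\qquad \frac2p=\varrho\,\delta,\qquad\text{where }\ \delta:=\frac12-\frac1q .
\end{equation*}
The norms $L^p_tL^q$ are taken over $\R\times\R^n$.

\begin{theorem}[Strichartz estimates for the Schr\"odinger equation]\label{th:S}
Let $\Gamma$ be any closed subset of $\Pi$ and let $A$ satisfy \eqref{eq:A}. Then $H_A$ has purely absolutely continuous spectrum and, for all $n$-admissible pairs $(p,q)$, $(\tilde p,\tilde q)$,
\begin{gather}
\|e^{-itH_A}f\|_{L^p_tL^q}\le C\|f\|_{L^2},\label{eq:S1}\\
\Big\|\int_{-\infty}^te^{-i(t-t')H_A}F(t')\,dt'\Big\|_{L^p_tL^q}\le C\|F\|_{L^{\tilde p'}_tL^{\tilde q'}}.\label{eq:S2}
\end{gather}
If $n\ge3$, then also
\begin{equation}\label{eq:S3}
\|(H_A-z)^{-1}\|_{L^{2n/(n+2)}\to L^{2n/(n-2)}}\le C,\qquad z\in\C\setminus\R .
\end{equation}
The constants depend only on $n$ and on the exponents.
\end{theorem}

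\begin{theorem}[Strichartz estimates for the wave and Klein--Gordon equations]\label{th:KG}
Let $\Gamma$ and $A$ be as in Theorem~\ref{th:S}. Let either $m>0$ and $\eta\in[0,1]$, or $m=\eta=0$. If $(p,q)$ is $(n-1+\eta)$-admissible and $s=\delta+1/p$, then
\begin{equation}\label{eq:KG}
\|e^{it\sqrt{H_A+m^2}}f\|_{L^p_tL^q}\le Cm^{-\eta\delta}\|(H_A+m^2)^{s/2}f\|_{L^2},
\end{equation}
with $m^0=1$. The constant $C$ depends only on $n$ and on the exponents.
\end{theorem}

\begin{remark}
The exponents are those of the free equations, and the double endpoint $p=\tilde p=2$ is allowed in \eqref{eq:S2} when $n\ge3$. No regularity, smallness or decay is assumed. In $\R^3$, the set $\Gamma$ may consist of infinitely many loops with arbitrary fluxes, and these may cross, have corners or be fractal. In $\R^2$ the theorems cover every collinear array, with a constant independent of the array. Taking $A=0$, they cover the Dirichlet problem outside a flat screen with arbitrary apertures.
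\end{remark}

For the Dirac equation let $n=3$ and $m>0$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, let $Q$ be the closure of $\sigma\cdot(i\nabla+A)$ on $C_c^\infty(\R^3\setminus\Gamma;\C^2)$, and set
\begin{equation}\label{eq:D}
\D_A=\begin{pmatrix}-m&Q^*\\ Q&m\end{pmatrix},\qquad D(\D_A)=D(Q)\oplus D(Q^*).
\end{equation}
This is the self-adjoint realization of \emph{zigzag} type \cite{Hz}: one component is regular on $\Gamma$ and the other is unconstrained. In two dimensions the same rule, with the appropriate choice of the regular component, gives the distinguished extension of \cite{CDYZ2}. We denote by $P_c$ the projection onto the orthogonal complement of $\ker(\D_A-m)=\{0\}\oplus\ker Q^*$.

By a \emph{smooth link} we mean a finite union of disjoint smooth simple closed curves $\Gamma_j\subset\R^3$. If $2\pi\alpha_j$ is the circulation of $A$ around $\Gamma_j$, we assume $\alpha_j\notin\Z$ and put
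\begin{equation*}
\mu=\min_j\dist(\alpha_j,\Z),\qquad q_A=\frac2{1-\mu}\in(2,4].
\end{equation*}

\begin{theorem}[Strichartz estimates for the Dirac equation]\label{th:D}
Let $\Gamma\subset\Pi$ be a smooth link, let $\eta\in[0,1]$, let $(p,q)$ be $(2+\eta)$-admissible and let $s=\delta+1/p$. If $q<q_A$, $\eta<1$ and $p>4$, then
\begin{equation}\label{eq:DS}
\|e^{it\D_A}P_cf\|_{L^p_tL^q}\le C\big\||\D_A|^sf\big\|_{L^2},
\end{equation}
with $C$ independent of $f$. If $q\ge q_A$, then \eqref{eq:DS} is false.
\end{theorem}

\begin{remark}
For wave admissible pairs ($\eta=0$), the condition $q<q_A$ implies $p>4$. Hence in that case \eqref{eq:DS} holds \emph{if and only if} $q<q_A$. The bound on $q$ reflects the singularity $\dist(X,\Gamma)^{\mu-1}$ of the lower component. The bound on $p$ comes from the thresholds $\pm m$, like the restriction on the time exponent in the weighted estimates of \cite{CDYZ2}. The upper component alone satisfies all the estimates of Theorem~\ref{th:KG}; see \eqref{eq:flow}.
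\end{remark}

All these results come from one representation formula, which holds for a larger class of operators.

\begin{definition}\label{def:flat}
A self-adjoint extension $H\ge0$ of $-\Delta|_{C_c^\infty(\R^n\setminus\Pi)}$ is a \emph{flat interaction} if its quadratic form $\mathfrak h$ satisfies
\begin{equation*}
D(\mathfrak h)\subset H^1(\R^n\setminus\Pi),\qquad \mathfrak h[u]\ge\int_{\R^n\setminus\Pi}|\nabla u|^2 .
\end{equation*}
\end{definition}

We shall see that $H_A$ is gauge equivalent to a flat interaction when $\Gamma\subset\Pi$. Neumann screens and nonnegative $\delta$-potentials on $\Pi$ are further examples. We identify $L^2(\R^n)$ with $L^2(\R^n_+;\C^2)$, where $\R^n_+=\{y>0\}$, through $f\mapsto(f(x,y),f(x,-y))$. On $L^2(\R^n;\C^2)$ we consider the elliptic and hyperbolic Laplacians
\begin{equation*}
L_e=-\Delta_x-\partial_y^2,\qquad L_h=-\Delta_x+\partial_y^2,
\end{equation*}
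and the operator
\begin{equation*}
\PP g(x,y)=\frac1\pi\int_\R g(x,yv)\frac{dv}{1+v^2},\qquad y>0 .
\end{equation*}
By Minkowski's inequality, $\PP$ is bounded from $L^q(\R^n)$ to $L^q(\R^n_+)$ for $1<q\le\infty$.

\begin{theorem}[Representation of the functional calculus]\label{th:rep}
Let $H$ be a flat interaction. There are operators $W_e,W_h:L^2(\R^n_+;\C^2)\to L^2(\R^n;\C^2)$ with $\|W_ef\|^2+\|W_hf\|^2\le5\|f\|^2$ such that, for every bounded Borel function $\Phi$ on $\R$,
\begin{equation}\label{eq:rep}
\Phi(H)f=\big(\Phi(L_e)W_ef\big)\big|_{\R^n_+}+\PP\,\Phi(L_h)W_hf .
\end{equation}
Moreover, $H$ has purely absolutely continuous spectrum and satisfies \eqref{eq:S1}--\eqref{eq:S3}.
\end{theorem}

The two terms in \eqref{eq:rep} are the propagating and the evanescent waves. Two ideas in the proof have precedents. The symbol of the Dirichlet-to-Neumann map of a half-space takes values in a quadrant; Ha-Duong \cite{HD} and Chandler-Wilde and Hewett \cite{CH} used this to prove coercivity of boundary integral operators on flat screens. The splitting into propagating and evanescent waves is used in Strichartz estimates with \emph{prescribed} boundary data \cite{Hol,Au}. Here the boundary values are unknown, and the quadrant property controls them in exactly the norm that Strichartz estimates require, for every interaction at once.

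Finite propagation speed then gives estimates for knotted solenoids. Call $\Gamma\subset\R^3$ \emph{locally flat} if each of its points has a neighbourhood in which $\Gamma$ lies in a plane. Polygonal links are locally flat, and by rounding their corners one obtains a smooth locally flat link of any given knot or link type.

\begin{corollary}[Knotted solenoids]\label{cor:knot}
Let $\Gamma\subset\R^3$ be compact and locally flat, and let $m>0$, $\eta=0$. Then \eqref{eq:KG} holds on bounded time intervals, with a constant depending also on $\Gamma$, $m$ and the interval. If $\Gamma$ is a smooth link and $q<q_A$, then \eqref{eq:DS} holds on bounded time intervals as well.
\end{corollary}

\begin{remark}[Limits of the results]
Theorem~\ref{th:S} fails if $\Gamma$ is the union of two parallel hyperplanes, and Theorem~\ref{th:rep} fails for an attractive $\delta$-potential on $\Pi$. In both cases some waves disperse in only $n-1$ directions. We do not prove global estimates for links that are not coplanar, nor pointwise decay. For the Dirac equation we do not treat the realizations of \cite{PSS}, and we leave open the cases $\eta=1$ and $p\le4$ with $q<q_A$.
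\end{remark}

{\bf Plan of the paper.}
Section~\ref{sec:spec} describes the operators, estimates the resolvent of a flat interaction and proves \eqref{eq:rep}. Section~\ref{sec:loc} contains the frequency localized estimates, together with a gradient bound near a link. In Section~\ref{sec:str} we derive the Strichartz estimates, first for the scalar equations and then for the Dirac equation.

\section{Self-adjoint realizations, spectral theory and representation of the propagator}\label{sec:spec}

\subsection{Self-adjoint realizations}\label{sub:sa}

Suppose $\Gamma\subset\Pi$. Each open half-space is simply connected, so $A=\nabla\phi$ on $\R^n\setminus\Pi$ for a smooth real function $\phi$, and $\nabla_A(e^{i\phi}u)=e^{i\phi}\nabla u$ there. Consequently $H=e^{-i\phi}H_Ae^{i\phi}$ extends $-\Delta|_{C_c^\infty(\R^n\setminus\Pi)}$, and its form is $\int_{\R^n\setminus\Pi}|\nabla u|^2$ on a closed subspace of $H^1(\R^n\setminus\Pi)$. Thus $H$ is a flat interaction. The factor $e^{i\phi}$ does not affect Lebesgue norms.

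For any $\Gamma$ and $A$ as in \eqref{eq:A}, the diamagnetic inequality (see \cite{HS}) gives
\begin{equation}\label{eq:heat}
|e^{-tH_A}f|\le e^{t\Delta}|f|,\qquad t>0 .
\end{equation}
In particular $\ker H_A=\{0\}$. By the multiplier theorem for operators with Gaussian heat kernel bounds \cite{DOS},
\begin{equation}\label{eq:mult}
\|\Phi(H_A)\|_{L^q\to L^q}\le C_{n,q}\max_{0\le k\le n+1}\sup_{\lambda>0}|\lambda^k\Phi^{(k)}(\lambda)|,\qquad 1<q<\infty .
\end{equation}
Fix a real $\chi\in C_c^\infty((1/4,4))$ with $\sum_{N\in2^\Z}\chi(\lambda/N^2)=1$ for $\lambda>0$. Khintchine's inequality and duality turn \eqref{eq:mult} into
\begin{equation}\label{eq:LP}
\|u\|_{L^q}\le C_{n,q}\Big\|\Big(\sum_N|\chi(H_A/N^2)u|^2\Big)^{1/2}\Big\|_{L^q},\qquad u\in L^2,\quad 1<q<\infty .
\end{equation}

Now let $n=3$. Since $A$ is curl free off $\Gamma$, we have $\|Qv\|=\|\nabla_Av\|$ on $C_c^\infty(\R^3\setminus\Gamma;\C^2)$. Hence $Q^*Q=H_AI_2$, and $Q=UH_A^{1/2}$ with $U$ an isometry onto $(\ker Q^*)^\perp$. The isometry $V=\operatorname{diag}(I,U)$ has range $\operatorname{Ran}P_c$, and
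\begin{equation*}
\mathcal M:=V^*\D_AV=\begin{pmatrix}-m&H_A^{1/2}\\H_A^{1/2}&m\end{pmatrix},\qquad \mathcal M^2=H_A+m^2 .
\end{equation*}
It follows that
\begin{equation}\label{eq:flow}
e^{it\D_A}P_cf=V\sum_\pm e^{\pm it\sqrt{H_A+m^2}}f_\pm,\qquad f_\pm=\tfrac12\big(I\pm\mathcal M(H_A+m^2)^{-1/2}\big)V^*f,
\end{equation}
with $\|(H_A+m^2)^{s/2}f_\pm\|\le\||\D_A|^sf\|$.

\subsection{The resolvent of a flat interaction}

Fourier transforms are unitary. We write $\hat f(\xi,y)$ for the transform in $x$, and $\tilde f(\xi,k)$ for the transform in $(x,y)$. Functions on $\R^n_+$ are extended by zero, and inner products are linear in the first entry. For $z\notin\R$ define
\begin{gather*}
\Lambda_z(\xi)=\sqrt{|\xi|^2-z},\qquad\operatorname{Re}\Lambda_z>0,\\
\mathcal T_zf(\xi)=\int_0^\infty e^{-y\Lambda_z(\xi)}\hat f(\xi,y)\,dy,\qquad
\N_z(f)^2=\int_{\R^{n-1}}\frac{|\mathcal T_zf(\xi)|^2}{|\Lambda_z(\xi)|}\,d\xi .
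\end{gather*}
Let $H_D$ be the Dirichlet Laplacian on $L^2(\R^n_+;\C^2)$. The next lemma is the only place where the interaction enters.

\begin{lemma}[Resolvent comparison]\label{lem:key}
If $H$ is a flat interaction and $\operatorname{Im}z>0$, then for all $f,g\in L^2(\R^n_+;\C^2)$,
\begin{equation}\label{eq:key}
\big|\big\langle\big((H-z)^{-1}-(H_D-z)^{-1}\big)f,g\big\rangle\big|\le\sqrt2\,\N_z(f)\,\N_{\bar z}(g).
\end{equation}
\end{lemma}

\begin{proof}
Set $u=(H-z)^{-1}f$, $u_D=(H_D-z)^{-1}f$, $w=u-u_D$ and $\Lambda=\Lambda_z$. For $\varphi\in C_c^\infty(\R^n_+;\C^2)$ and $v\in D(\mathfrak h)$ we have $\mathfrak h(\varphi,v)=\langle-\Delta\varphi,v\rangle=\langle\nabla\varphi,\nabla v\rangle$. Since $\mathfrak h$ is closed, $H^1_0\subset D(\mathfrak h)$ and
\begin{equation}\label{eq:H10}
\mathfrak h(\varphi,v)=\langle\nabla\varphi,\nabla v\rangle,\qquad\varphi\in H^1_0(\R^n_+;\C^2),\quad v\in D(\mathfrak h).
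\end{equation}
In particular $w\in D(\mathfrak h)\subset H^1(\R^n_+;\C^2)$. Also $(-\Delta-z)w=0$ in $\R^n_+$, so that
\begin{equation*}
\hat w(\xi,y)=e^{-y\Lambda(\xi)}a(\xi),
\end{equation*}
where $a$ is the Fourier transform of the trace of $w$. Integrating in $y$ and using $|\xi|^2-z=\Lambda^2$, we find
\begin{equation}\label{eq:DtN}
\|\nabla w\|^2-z\|w\|^2=\int\frac{\Lambda^2+|\Lambda|^2}{\Lambda+\bar\Lambda}|a|^2\,d\xi=\int\Lambda|a|^2\,d\xi .
\end{equation}

The Dirichlet solution lies in $H^2\cap H^1_0$ and satisfies $\partial_y\hat u_D(\xi,0)=\mathcal T_zf(\xi)$. Hence \eqref{eq:H10} and Green's formula give
\begin{equation*}
\mathfrak h(u_D,w)-z\langle u_D,w\rangle=\langle f,w\rangle-\int\mathcal T_zf\cdot\bar a\,d\xi .
\end{equation*}
We subtract this from $\mathfrak h(u,w)-z\langle u,w\rangle=\langle f,w\rangle$ and use \eqref{eq:DtN}. The result is
\begin{equation}\label{eq:id}
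\int\Lambda|a|^2\,d\xi+\big(\mathfrak h[w]-\|\nabla w\|^2\big)=\int\mathcal T_zf\cdot\bar a\,d\xi .
\end{equation}
The term in parentheses is nonnegative by Definition~\ref{def:flat}. Moreover $-\pi/2<\arg\Lambda<0$, so $\operatorname{Re}(e^{i\pi/4}\Lambda)\ge|\Lambda|/\sqrt2$. Multiply \eqref{eq:id} by $e^{i\pi/4}$, take real parts and apply the Cauchy--Schwarz inequality. This yields
\begin{equation*}
\big\||\Lambda|^{1/2}a\big\|_{L^2}\le\sqrt2\,\N_z(f).
\end{equation*}
Finally $\bar\Lambda_z=\Lambda_{\bar z}$, whence $\langle w,g\rangle=\int a\cdot\overline{\mathcal T_{\bar z}g}\,d\xi$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Spectral densities}

Put $L=L_e\oplus L_h$ and $Jf=(f,\PP^*f)$ for $f\in L^2(\R^n_+;\C^2)$. The adjoint of $\PP$ has the Poisson kernel, so that
\begin{equation}\label{eq:P}
\begin{aligned}
\widetilde{\PP^*f}(\xi,k)&=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-y|k|}\hat f(\xi,y)\,dy,\\
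\widehat{\PP g}(\xi,y)&=\frac1{\sqrt{2\pi}}\int_\R e^{-y|k|}\tilde g(\xi,k)\,dk .
\end{aligned}
\end{equation}
The symbols of $L_e$ and $L_h$ are $|\xi|^2+k^2$ and $|\xi|^2-k^2$. With $\kappa=\big||\xi|^2-\lambda\big|^{1/2}$, the spectral measure of $L$ in the state $Jf$ therefore has the density
\begin{equation}\label{eq:e}
e(\lambda;f)=\sum_\pm\int_{|\xi|^2<\lambda}|\tilde f(\xi,\pm\kappa)|^2\frac{d\xi}{2\kappa}
+\sum_\pm\int_{|\xi|^2>\lambda}|\widetilde{\PP^*f}(\xi,\pm\kappa)|^2\frac{d\xi}{2\kappa}.
\end{equation}

\begin{lemma}\label{lem:lim}
Let $(f_\lambda)_{\lambda\in\R}$ be a continuous bounded family in $C_c^\infty(\R^n_+;\C^2)$. Then, as $\varepsilon\downarrow0$,
\begin{equation*}
\N_{\lambda+i\varepsilon}(f_\lambda)^2+\N_{\lambda-i\varepsilon}(f_\lambda)^2\longrightarrow4\pi\,e(\lambda;f_\lambda)\qquad\text{in }L^1(\R,d\lambda).
\end{equation*}
\end{lemma}

\begin{proof}
For $z=\lambda\pm i\varepsilon$ we have $|\Lambda_z|\ge\kappa$. One integration by parts in $y$ gives $|\mathcal T_zf_\lambda|\lesssim\langle\xi\rangle^{-n}(1+|\Lambda_z|)^{-1}$. The integrands are thus bounded by $C\langle\xi\rangle^{-2n}\kappa^{-1}(1+\kappa^2)^{-1}$, which is integrable in $(\xi,\lambda)$.

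If $|\xi|^2<\lambda$, then $\Lambda_z\to\mp i\kappa$ and $\mathcal T_zf_\lambda\to\sqrt{2\pi}\,\tilde f_\lambda(\xi,\mp\kappa)$. If $|\xi|^2>\lambda$, then $\Lambda_z\to\kappa$ and $\mathcal T_zf_\lambda\to\sqrt{2\pi}\,\widetilde{\PP^*f_\lambda}(\xi,\pm\kappa)$ by \eqref{eq:P}. The claim follows from \eqref{eq:e} and dominated convergence.
\end{proof}

\subsection{Representation of the propagator: proof of \eqref{eq:rep}}

Let $f\in C_c^\infty(\R^n_+;\C^2)$, and let $\nu_H$ and $\nu_D$ be the spectral measures of $H$ and $H_D$ in the state $f$. The measure $\nu_H$ is the weak limit of $\pi^{-1}\operatorname{Im}\langle(H-\lambda-i\varepsilon)^{-1}f,f\rangle\,d\lambda$, and similarly for $\nu_D$. Lemmas~\ref{lem:key} and~\ref{lem:lim} give
\begin{equation*}
\nu_H\le\nu_D+2\sqrt2\,e(\lambda;f)\,d\lambda .
\end{equation*}
By odd reflection, $\nu_D$ is at most twice the spectral measure of $L_e$ in the state $f$. Since $2+2\sqrt2<5$, for every Borel set $I\subset\R$ we obtain
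\begin{equation}\label{eq:dom}
\|\mathbf 1_I(H)f\|^2\le5\,\|\mathbf 1_I(L)Jf\|^2 .
\end{equation}
By density, \eqref{eq:dom} holds for all $f\in L^2$. In particular, the spectrum of $H$ is purely absolutely continuous.

If $I_1,\dots,I_r$ are disjoint Borel sets, then \eqref{eq:dom} and orthogonality imply
\begin{equation*}
\Big\|\sum_j\mathbf 1_{I_j}(H)f_j\Big\|^2\le5\Big\|\sum_j\mathbf 1_{I_j}(L)Jf_j\Big\|^2 .
\end{equation*}
Passing to a common refinement, the same inequality holds for arbitrary Borel sets. Therefore $\mathbf 1_I(L)Jf\mapsto\mathbf 1_I(H)f$ defines a linear map $T$ of norm at most $\sqrt5$ on the span of these vectors. We extend $T$ by continuity, and by zero on the orthogonal complement. Then $\Phi(H)=T\Phi(L)J$ for simple functions $\Phi$, and for bounded Borel functions by uniform approximation. Taking adjoints, we get $\Phi(H)=J^*\Phi(L)T^*$. This is \eqref{eq:rep}, with $T^*f=(W_ef,W_hf)$.\qed

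\begin{remark}[Scattering]
Every solution $e^{-itH}f$ is asymptotic in $L^2(\R^n)$ to a free solution as $t\to\pm\infty$. Indeed, $\PP e^{-itL_h}g\to0$ in $L^2$. For $\tilde g\in C_c^\infty(\{k\ne0\})$ this follows from \eqref{eq:P} and the Riemann--Lebesgue lemma, and the general case follows by density. For the other term of \eqref{eq:rep}, note that $\mathbf 1_{y>0}e^{it\Delta}g-e^{it\Delta}\mathbf 1_{\pm D_y>0}\,g\to0$ as $t\to\pm\infty$, where $D_y=-i\partial_y$.
\end{remark}

\section{Localized dispersive estimates}\label{sec:loc}

\subsection{The model flows}

We write $\zeta=(\xi,k)$ and $\langle\tau\rangle=\sqrt{1+\tau^2}$.

\begin{lemma}\label{lem:disp}
Let $\ell(\zeta)=|\xi|^2\pm k^2$ and $a\in C_c^\infty(\{\ell>0\})$. For $\tau\ge0$ put $b=\tau^2/\langle\tau\rangle^2$. Then, with $T=t/\langle\tau\rangle$ and uniformly in $\tau,t,X$,
\begin{equation*}
\Big|\int e^{i(X\cdot\zeta+t\sqrt{\tau^2+\ell(\zeta)})}a(\zeta)\,d\zeta\Big|\lesssim(1+|T|)^{-\frac{n-1}2}(1+b|T|)^{-\frac12}.
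\end{equation*}
\end{lemma}

\begin{proof}
We may assume $|T|\ge1$. Write $\zeta=\rho\vartheta$, with $\vartheta$ on the quadric $\Sigma=\{\ell=1\}$. Both $\rho$ and $\vartheta$ stay in fixed compact sets, and $\rho\simeq1$. The phase becomes $\rho X\cdot\vartheta+T\Omega(\rho)$, where $\Omega(\rho)=\langle\tau\rangle\sqrt{\tau^2+\rho^2}$. Uniformly in $\tau$, we have $\Omega'\simeq1$ and $\Omega''\simeq b$, and the higher derivatives are bounded.

If $|X|\le c|T|$ with $c$ small, integration by parts in $\rho$ gives rapid decay in $T$. Let $|X|>c|T|$. For either sign, $\Sigma$ has nonvanishing Gaussian curvature, and the critical points $\vartheta_j(X)$ of $\vartheta\mapsto\rho X\cdot\vartheta$ do not depend on $\rho$. By stationary phase \cite[Chapter~VIII]{St}, the integral over $\Sigma$ is $O(|X|^{-(n+1)/2})$ plus at most two terms of the form
\begin{equation*}
|X|^{-\frac{n-1}2}e^{i\rho X\cdot\vartheta_j(X)}a_j(\rho,X),\qquad |a_j|+|\partial_\rho a_j|\lesssim1 .
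\end{equation*}
The remainder obeys the required bound. For the main terms, van der Corput's lemma in $\rho$ gives the additional factor $(1+b|T|)^{-1/2}$.
\end{proof}

\subsection{The magnetic flow}

\begin{proposition}[Dyadic spacetime estimate]\label{pr:dyadic}
Under the assumptions of Theorem~\ref{th:KG}, let $N>0$ and $E=\sqrt{m^2+N^2}$. Then
\begin{equation}\label{eq:dyadic}
\|e^{it\sqrt{H_A+m^2}}\chi(H_A/N^2)f\|_{L^p_tL^q}\le Cm^{-\eta\delta}(N/E)^{(1-\eta)\delta}E^s\|f\|_{L^2},
\end{equation}
where $C$ depends only on $n$, $\chi$ and the exponents.
\end{proposition}

\begin{proof}
Dilations preserve the class of pairs $(\Gamma,A)$ with $\Gamma\subset\Pi$. Let $\tau=m/N$, let $\omega(\lambda)=\sqrt{\tau^2+\lambda}$ and let $H$ be the flat interaction associated with the dilated pair. It suffices to prove that $u=e^{it\omega(H)}\chi(H)f$ satisfies
\begin{equation}\label{eq:unit}
\|u\|_{L^p_tL^q}\lesssim\langle\tau\rangle^{1/p}b^{-\eta\delta/2}\|f\|_{L^2}.
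\end{equation}
Indeed, undoing the dilation multiplies the constant by $N^{n\delta-1/p}$. Since $\langle\tau\rangle=E/N$, $b=m^2/E^2$ and $2/p=(n-1+\eta)\delta$, this gives \eqref{eq:dyadic}.

Choose $\psi\in C_c^\infty(\R^n)$ equal to one for $|\zeta|\le4$. By \eqref{eq:rep}, $u=u_e+u_h+r$, where
\begin{equation*}
\begin{aligned}
u_e&=\big(e^{it\omega(L_e)}\chi(L_e)W_ef\big)\big|_{\R^n_+},\\
u_h&=\PP e^{it\omega(L_h)}\chi(L_h)\psi(D)W_hf,\\
r&=\PP e^{it\omega(L_h)}\chi(L_h)(1-\psi(D))W_hf .
\end{aligned}
\end{equation*}
The bound in Lemma~\ref{lem:disp} is at most $Cb^{-\eta/2}|T|^{-(n-1+\eta)/2}$. Apply the theorem of Keel and Tao \cite{KT} in the time variable $T$, and use the $L^q$ boundedness of $\PP$. This proves \eqref{eq:unit} with $u_e$ and $u_h$ in place of $u$.

The term $r$ is concentrated near $\Pi$. Let $g=\chi(L_h)(1-\psi(D))W_hf$. On the support of $\tilde g$ we have $|\xi|^2-k^2\le4$ and $|\zeta|\ge4$, so $|k|\ge1$. On the same set,
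\begin{equation*}
\big|\partial_k\,\omega(|\xi|^2-k^2)\big|\simeq|k|/\langle\tau\rangle .
\end{equation*}
Use \eqref{eq:P} and apply Plancherel's theorem in $t$, separately for $k>0$ and $k<0$. We obtain
\begin{equation*}
\|r\|^2_{L^2_tL^2}\lesssim\langle\tau\rangle\int\!\!\int_0^\infty e^{-2y|k|}\,|\tilde g(\zeta)|^2\,\frac{dy\,d\zeta}{|k|}\lesssim\langle\tau\rangle\|f\|_{L^2}^2 .
\end{equation*}
Since also $\|r\|_{L^\infty_tL^2}\lesssim\|f\|_{L^2}$, it follows that $\|r\|_{L^p_tL^2}\lesssim\langle\tau\rangle^{1/p}\|f\|_{L^2}$.

Finally, take $\chi_1\in C_c^\infty((0,\infty))$ with $\chi_1\chi=\chi$. By \eqref{eq:mult} and \eqref{eq:heat}, $\chi_1(H)$ is bounded on $L^q$ and from $L^2$ to $L^q$, uniformly in $A$. The identity $u=\chi_1(H)(u_e+u_h)+\chi_1(H)r$ and the bound $b\le1$ now give \eqref{eq:unit}.
\end{proof}

\subsection{The singular component}\label{sub:grad}

In this subsection $\Gamma\subset\R^3$ is any smooth link, not necessarily coplanar, and constants may depend on $A$. We estimate the isometry $U$ in \eqref{eq:flow}. For related work on local regularity near singular magnetic sets, see \cite{SV}.

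Near $X_0\in\Gamma_j$, a parallel normal frame gives coordinates $(v,Z)\in\R\times\R^2$, centred at $X_0$, in which $\Gamma_j=\{Z=0\}$ and the metric is
\begin{equation}\label{eq:Fermi}
\mathcal J^2dv^2+|dZ|^2,\qquad \mathcal J=1-\mathbf c(v)\cdot Z,
\end{equation}
with $\mathbf c$ smooth. Let $(r,\theta)$ be polar coordinates for $Z$. After a local change of gauge, $A=\alpha\,d\theta$ with $|\alpha|=\dist(\alpha_j,\Z)\ge\mu$.

\begin{lemma}[Hardy inequality]\label{lem:Hardy}
Let $0<c<(\mu+\frac12)^2$. There is $r_0\in(0,1)$ such that, for all $X_0\in\Gamma$ and all $\varphi\in D(H_A^{1/2})$ with compact support in $B(X_0,r_0)$,
\begin{equation*}
\int|\nabla_A\varphi|^2\ge c\int\frac{|\varphi|^2}{|X-X_0|^2}.
\end{equation*}
\end{lemma}

\begin{proof}
On $B(X_0,r_0)$ the metric \eqref{eq:Fermi} is Euclidean up to a factor $1+O(r_0)$. Hence it suffices to obtain the constant $(\mu+\frac12)^2$ when $\mathcal J=1$, $X_0=0$ and $\varphi\in C_c^\infty(\{r>0\})$. On each Fourier mode in $\theta$, the angular part of $|\nabla_A\varphi|^2$ is at least $\mu^2r^{-2}|\varphi|^2$. The positive function $h=r^\mu|X|^{-\mu-1/2}$ solves
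\begin{equation*}
-\Delta h+\mu^2r^{-2}h=(\mu+\tfrac12)^2|X|^{-2}h\qquad\text{for }r>0 .
\end{equation*}
The substitution $\varphi=h\varphi_1$ in each mode then gives the inequality.
\end{proof}

\begin{proposition}\label{pr:U}
Let $2\le q<q_A$ and $\chi_1\in C_c^\infty((0,\infty))$. Then
\begin{equation*}
\|U\chi_1(H_A/N^2)\|_{L^q\to L^q}\lesssim c_N,\qquad
c_N=\begin{cases}1,&N\ge1,\\(1+N^{3/q-1})\log(2/N),&0<N<1.\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
Put $R=1/N$ and $\chi_2(\lambda)=\lambda^{-1/2}e^\lambda\chi_1(\lambda)$. For $g\in L^2\cap L^q$ set $g_1=\chi_2(R^2H_A)g$ and $w=e^{-R^2H_A}g_1$. Then $U\chi_1(R^2H_A)g=RQw$, so we must prove
\begin{equation}\label{eq:grad}
\|\nabla_Aw\|_{L^q}\lesssim R^{-1}c_N\|g\|_{L^q}.
\end{equation}
Define $M(X)=\sup_{B(X,2R)}(|w|+R^2|H_Aw|)$, and tile $\R^3$ by cubes $K$ of side $R$. By \eqref{eq:heat},
\begin{equation*}
\sup_KM\lesssim\inf_Ke^{2R^2\Delta}\big(|g_1|+R^2|H_Ag_1|\big).
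\end{equation*}
Together with \eqref{eq:mult}, this gives
\begin{equation}\label{eq:M}
\sum_KR^3\sup_KM^q\lesssim\|g\|_{L^q}^q .
\end{equation}
On a ball $B=B(X,\rho)$ disjoint from $\Gamma$, the potential is a gradient. The interior estimate for the Laplacian therefore yields
\begin{equation}\label{eq:int}
|\nabla_Aw(X)|\lesssim\rho^{-5/2}\|w\|_{L^2(B)}+\rho\|H_Aw\|_{L^\infty(B)}.
\end{equation}

Choose $0<\nu<\mu$ with $q(1-\nu)<2$, and put $\beta=\nu+\frac12$. Take $r_0$ from Lemma~\ref{lem:Hardy} for some $c>\beta^2$. Let $R_0=\min\{R,r_0\}$ and $d=\dist(X,\Gamma)$.

\smallskip
\emph{1). Points with $d\le R_0/4$.} Let $X_0\in\Gamma$ be a nearest point to $X$, and write $M=M(X)$. Take a cutoff $\psi_0\in C_c^\infty(B(X_0,R_0))$ equal to one on $B(X_0,R_0/2)$, with $|\nabla\psi_0|\lesssim R_0^{-1}$. For small $\varepsilon>0$ set $\psi(Y)=\psi_0(Y)\max\{|Y-X_0|,\varepsilon\}^{-\beta}$. Then
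\begin{equation*}
\|\nabla_A(\psi w)\|^2=\operatorname{Re}\langle H_Aw,\psi^2w\rangle+\|w\nabla\psi\|^2 .
\end{equation*}
Since $2\beta<3$, the first term on the right is $O(M^2R_0^{1-2\beta})$. The same bound holds for the part of the second term outside $B(X_0,R_0/2)$. Inside that ball $|\nabla\psi|\le\beta\psi/|Y-X_0|$, so this part is absorbed by Lemma~\ref{lem:Hardy}. Letting $\varepsilon\to0$, we get
\begin{equation*}
\int_{B(X_0,R_0/2)}\frac{|w(Y)|^2}{|Y-X_0|^{3+2\nu}}\,dY\lesssim M^2R_0^{-2\nu}.
\end{equation*}
As $B(X,d)\subset B(X_0,2d)$, estimate \eqref{eq:int} with $\rho=d$ gives
\begin{equation*}
|\nabla_Aw(X)|\lesssim R_0^{-\nu}d^{\nu-1}M(X).
\end{equation*}

\emph{2). Points with $d>R_0/4$.} Here \eqref{eq:int} with $\rho=\min\{d,R\}$ gives
\begin{equation*}
|\nabla_Aw(X)|\lesssim(d^{-1}+R^{-1})M(X).
\end{equation*}

In both cases $|\nabla_Aw|\lesssim\Theta M$, where $\Theta$ is the displayed coefficient. Let $R\le1$. Then $R_0\simeq R$, and $K\cap\{d<\rho\}$ has measure $O(\rho^2R)$ for $\rho\le R$. Since $q(1-\nu)<2$, we find $\int_K\Theta^q\lesssim R^{3-q}$. If $R>1$, then $R_0=r_0$ and the compactness of $\Gamma$ gives
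\begin{equation*}
\int_K\Theta^q\lesssim1+R^{3-q}+\int_1^{2R}\rho^{2-q}\,d\rho\lesssim(1+R^{3-q})\log(2R).
\end{equation*}
Thus $\int_K\Theta^q\lesssim c_N^qR^{3-q}$ for all $R$, and \eqref{eq:grad} follows from \eqref{eq:M}.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

\subsection{The Schr\"odinger equation: proof of Theorems~\ref{th:S} and~\ref{th:rep}}

By Subsection~\ref{sub:sa}, it remains to prove \eqref{eq:S1}--\eqref{eq:S3} for a flat interaction $H$. The kernels of $e^{-itL_e}$ and $e^{-itL_h}$ both have modulus $(4\pi|t|)^{-n/2}$. By \cite{KT}, both groups satisfy all Strichartz estimates for $n$-admissible pairs. Hence \eqref{eq:S1} follows from \eqref{eq:rep} and the $L^q$ boundedness of $\PP$. By duality we also have
\begin{equation}\label{eq:dual}
\mathcal S(F):=\Big\|\int_\R e^{itL}JF(t)\,dt\Big\|_{L^2}\lesssim\|F\|_{L^{p'}_tL^{q'}}.
\end{equation}

For \eqref{eq:S2}, let $F,G\in C_c^\infty(\R\times\R^n_+;\C^2)$ and put $F_\lambda=(2\pi)^{-1/2}\int e^{it\lambda}F(t)\,dt$. Formula \eqref{eq:e} and a change of variables in $k$ give
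\begin{equation}\label{eq:coarea}
\mathcal S(F)^2=2\pi\int_\R e(\lambda;F_\lambda)\,d\lambda .
\end{equation}
Consider the bilinear form
\begin{equation*}
B_H(F,G)=\iint_{t'<t}\langle e^{-i(t-t')H}F(t'),G(t)\rangle\,dt'\,dt .
\end{equation*}
Inserting the factor $e^{-\varepsilon(t-t')}$ and using Plancherel's theorem in time, we get
\begin{equation*}
B_H(F,G)=-i\lim_{\varepsilon\downarrow0}\int_\R\langle(H-\lambda-i\varepsilon)^{-1}F_\lambda,G_\lambda\rangle\,d\lambda .
\end{equation*}
The same identity holds for $H_D$. Lemmas~\ref{lem:key} and~\ref{lem:lim}, the Cauchy--Schwarz inequality and \eqref{eq:coarea} now imply
\begin{equation*}
|B_H(F,G)-B_{H_D}(F,G)|\le2\sqrt2\,\mathcal S(F)\,\mathcal S(G).
\end{equation*}
The right side is bounded by \eqref{eq:dual}. The form $B_{H_D}$ satisfies the free estimates, including the double endpoint, by odd reflection and \cite{KT}. This proves \eqref{eq:S2}.

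Finally, let $n\ge3$ and $\operatorname{Im}z>0$. Apply \eqref{eq:S2} with $p=\tilde p=2$ to $F(t)=\mathbf 1_{t<0}\,e^{-izt}f$. For $t<0$ the integral in \eqref{eq:S2} equals $-ie^{-izt}(H-z)^{-1}f$, and cancelling $\|e^{-izt}\|_{L^2(-\infty,0)}$ gives \eqref{eq:S3}. The case $\operatorname{Im}z<0$ follows by taking adjoints.\qed

\subsection{The wave and Klein--Gordon equations: proof of Theorem~\ref{th:KG}}

Let $f_N=\mathbf 1_{[1/4,4]}(H_A/N^2)f$ for $N\in2^\Z$. Use \eqref{eq:LP}, then Minkowski's inequality, which applies since $p,q\ge2$, and then Proposition~\ref{pr:dyadic} with $N/E\le1$. We obtain
\begin{equation*}
\|e^{it\sqrt{H_A+m^2}}f\|_{L^p_tL^q}^2\lesssim m^{-2\eta\delta}\sum_N(m^2+N^2)^s\|f_N\|_{L^2}^2 .
\end{equation*}
By the spectral theorem, the sum is comparable to $\|(H_A+m^2)^{s/2}f\|^2_{L^2}$.\qed

\subsection{The Dirac equation: proof of Theorem~\ref{th:D}}\label{sub:D}

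We first prove \eqref{eq:DS}, and may assume $q>2$. By \eqref{eq:flow}, Theorem~\ref{th:KG} and time reversal, it suffices to show that
\begin{equation}\label{eq:lower}
\|Ue^{it\sqrt{H_A+m^2}}g\|_{L^p_tL^q}\lesssim\|(H_A+m^2)^{s/2}g\|_{L^2}.
\end{equation}
Put $u_N=Ue^{it\sqrt{H_A+m^2}}\chi(H_A/N^2)g$ and $g_N=\mathbf 1_{[1/4,4]}(H_A/N^2)g$. We apply Proposition~\ref{pr:U} with $\chi_1\chi=\chi$, followed by Proposition~\ref{pr:dyadic}.

\smallskip
$\bullet$ \emph{Threshold sector: $N<1$.} Since $(1-\eta)\delta=3\delta-2/p$, we get
\begin{equation*}
\|u_N\|_{L^p_tL^q}\lesssim\big(N^{(1-\eta)\delta}+N^{\frac12-\frac2p}\big)\log(2/N)\,\|g\|_{L^2}.
\end{equation*}
Both exponents are positive because $\eta<1$ and $p>4$. Hence the sum over dyadic $N<1$ converges.

\smallskip
$\bullet$ \emph{High frequency sector: $N\ge1$.} Choose $(2+\eta)$-admissible pairs $(p_\pm,q_\pm)$ with $2<q_-<q<q_+<q_A$ and $2/q=1/q_++1/q_-$. Then $2/p=1/p_++1/p_-$, and the corresponding regularities are $s\pm a$ for some $a>0$. Thus
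\begin{equation}\label{eq:pm}
\|u_N\|_{L^{p_\pm}_tL^{q_\pm}}\lesssim N^{s\pm a}\|g_N\|_{L^2}.
\end{equation}
Let $S_\pm=(\sum_{N\ge1}N^{\mp2a}|u_N|^2)^{1/2}$. By \eqref{eq:pm} and Minkowski's inequality,
\begin{equation*}
\|S_\pm\|_{L^{p_\pm}_tL^{q_\pm}}\lesssim\|(H_A+m^2)^{s/2}g\|_{L^2}.
\end{equation*}
For each $N_0>0$, splitting the sum at $N_0$ gives $\sum_{N\ge1}|u_N|\lesssim N_0^aS_++N_0^{-a}S_-$. Optimizing $N_0$ at each point, we find $\sum_{N\ge1}|u_N|\lesssim(S_+S_-)^{1/2}$. H\"older's inequality completes the proof of \eqref{eq:lower}.

\medskip
We now prove that \eqref{eq:DS} fails for $q\ge q_A$. By interpolation with the pair $(\infty,2)$, it is enough to consider $q=q_A$. Then $\delta\le1/4$ and $s<1$. Suppose that \eqref{eq:DS} holds. If $f\in\operatorname{Ran}P_c\cap D(\D_A^2)$, then
\begin{equation*}
f=\int_{-\infty}^0e^te^{it\D_A}(1+i\D_A)f\,dt,
\end{equation*}
and H\"older's inequality in $t$ gives $f\in L^{q_A}$. Let $w\in D(H_A^{3/2})$ be scalar and let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\C^2$. The spinors $(0,Q(w\mathbf e_j))$ lie in $\operatorname{Ran}P_c\cap D(\D_A^2)$, and $\sum_j|Q(w\mathbf e_j)|^2=2|\nabla_Aw|^2$. Hence $\nabla_Aw\in L^{q_A}$ for all such $w$.

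Now use the coordinates \eqref{eq:Fermi} on a component with $|\alpha|=\mu$, and set
\begin{equation*}
w=\mathcal J^{-1/2}\psi(v)\psi(r)\,r^\mu,
\end{equation*}
where $\psi$ is a cutoff with small support, equal to one near $0$. The factor $\mathcal J^{-1/2}$ removes the first order transverse terms of the Laplacian, and $r^\mu$ is annihilated by $\partial_r^2+r^{-1}\partial_r-\mu^2r^{-2}$. Therefore both $w$ and $(i\nabla+A)^2w$ are products of $r^\mu$ with a smooth compactly supported function of $(v,Z)$. Such products belong to $D(H_A^{1/2})$, as one sees by cutting off the region $r<\varepsilon$. Thus $w\in D(H_A^{3/2})$. On the other hand, $|\nabla_Aw|\gtrsim r^{\mu-1}$ near $X_0$, and
\begin{equation*}
\int_0^1r^{(\mu-1)q_A}\,r\,dr=\int_0^1\frac{dr}r=\infty .
\end{equation*}
This contradiction finishes the proof.\qed

\subsection{Knotted solenoids: proof of Corollary~\ref{cor:knot}}

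Cover $\R^3$ by open balls $B_j$ of a fixed small radius $\rho$, such that the balls $3B_j$ have bounded overlap and $\Gamma\cap3B_j$ lies in a plane $\Pi_j$. Let $(\psi_j)$ be a subordinate partition of unity with uniformly bounded gradients. Write $A=\nabla\phi_j$ on $3B_j\setminus\Pi_j$, and choose $\theta_j\in C_c^\infty(3B_j)$ equal to one on $2B_j$. Then $A_j=\nabla(\theta_j\phi_j)$ extends to a smooth curl free field on the complement of the closed set
\begin{equation*}
(\Gamma\cap2B_j)\cup(\Pi_j\setminus2B_j)\subset\Pi_j,
\end{equation*}
and $A_j=A$ on $2B_j\setminus\Gamma$.

Let $u$ solve the Klein--Gordon equation for $H_A$ with data $(f_0,f_1)$, and let $u_j$ be the solution with data $(\psi_jf_0,\psi_jf_1)$. By finite propagation speed, for $|t|<\rho$ the function $u_j$ is supported in $2B_j$ and coincides with the solution for $H_{A_j}$. Theorem~\ref{th:KG} applies to the latter, with a constant independent of $j$. Moreover,
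\begin{equation*}
\sum_j\|(H_{A_j}+m^2)^{\gamma/2}\psi_jf\|_{L^2}^2\lesssim\|(H_A+m^2)^{\gamma/2}f\|_{L^2}^2,\qquad-1\le\gamma\le1 .
\end{equation*}
Indeed, this follows from the Leibniz rule for $\gamma=1$, from duality and the Leibniz rule for $\gamma=-1$, and from interpolation in between. We use it with $\gamma=s$ and $\gamma=s-1$, noting that $s=1-2/q\in[0,1)$. Bounded overlap and $p,q\ge2$ give $\|u\|_{L^p_tL^q}^2\lesssim\sum_j\|u_j\|^2_{L^p_tL^q}$ for $|t|<\rho$. This proves \eqref{eq:KG} on that interval, and on every bounded interval by iteration.

If $\Gamma$ is a smooth link, Proposition~\ref{pr:U} is available, and the high frequency argument of Subsection~\ref{sub:D} applies unchanged on a bounded interval. For $N<1$, estimate \eqref{eq:heat} gives $\|u_N(t)\|_{L^q}\lesssim c_NN^{3\delta}\|g\|_{L^2}$, which is summable when $q>2$. This proves \eqref{eq:DS} on bounded intervals.\qed

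\end{document}
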